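\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fam}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Optimal coalition resilience for leader election\\ on asynchronous rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which coalitions a fair leader election can withstand on an
asynchronous unidirectional ring of $n$ computationally unbounded
processors. The best known protocol resists coalitions of size
$\Theta(\sqrt n)$, while no protocol resists all coalitions of size
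$\lceil n/2\rceil$. We close this gap. For every $\eps>0$, a protocol with
communication polynomial in $n$ and $\log(1/\eps)$ prevents every coalition
of fewer than $n/2$ processors from raising anyone's chance of election by
more than $\eps$. More generally, when the order of the ring is known, a
family of coalitions closed under subsets can be resisted if and only if it
does not contain two complementary arcs. Both protocols use an output
function obtained by the probabilistic method. For coalitions of at most
$n/10$ processors on a ring of known order, we also give an explicit and
efficient protocol.
\end{abstract}

\section{Introduction}\label{sec:intro}

Classical algorithms for electing a leader assume that the processors do not
care who wins. \citet{adh} introduced the version of the problem in which they
do. Every processor prefers some leader to a failed election, and the
protocol should elect a uniformly random leader while leaving no coalition a
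profitable deviation. In an asynchronous complete network this is possible
exactly for coalitions of fewer than half of the processors.

The corresponding threshold for the unidirectional ring has remained open.
\citet{ym} showed that the ring protocol of \citet{adh} resists minorities
that sit consecutively, but that $O(n^{1/3})$ well-placed processors can
control it. They set the problem of finding the largest coalition size that
can be resisted on the ring, and gave a protocol whose resilience is
$\Theta(\sqrt n)$. To our knowledge, neither this bound nor the upper bound
of $\lceil n/2\rceil-1$ has been improved since.

The difficulty is that a scattered coalition cuts the honest processors into
segments and writes every message that enters each of them. It can tell a
different story to each segment, and only needs the stories to end with the
same leader. Its one weakness is that its members also depend on the ring in
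order to talk to each other.

We first turn this weakness into an equality test
(Lemma~\ref{lem:guard}). In every round each processor sends a random string
around the ring and demands it back in the next round. The length of the
string encodes one bit of the data that the processor holds. If two honest
processors hold different data, then in some round one of them issues a long
string while the other passes on only a short message. The long string cannot
get through, so the disagreement is detected, whatever the size of the
coalition.

With this test we attain the upper bound: every coalition of fewer than $n/2$
processors can be resisted with polynomial communication
(Theorem~\ref{thm:half}). Let $k=\lceil n/2\rceil-1$. Each processor hands a
random label to the next $k$ processors before the labels are made public.
Every label then reaches an honest processor, and the test prevents it from
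being changed afterwards. Meanwhile an honest processor forwards only $k$
labels, whereas at least $k+1$ labels are honest. This leaves the coalition so
few ways of choosing its own labels that one output function defeats them all
(Proposition~\ref{prop:extract}).

We then show that size matters only through contiguity. On a ring of known
order, a family of coalitions closed under subsets can be resisted if and
only if it contains no two complementary arcs (Theorem~\ref{thm:families}).
In particular, one protocol resists all coalitions without $\lceil n/2\rceil$
consecutive members, including some with $n-2$ members. Finally, an inner
product can replace the non-constructive output function for coalitions of at
most $n/10$ processors (Theorem~\ref{thm:explicit}).

\paragraph{Related literature.}
The closest work is \citet{ym}, whose model we use. Two of our ingredients
come from their protocol: random values that must return to their sender as a
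means of synchronization, and a random output function as a defense against
the information that such values leak. As in their result, a small positive
bias is allowed. The equality test, and the bandwidth argument that it makes
possible, are the new ingredients. Passing each label on with a delay of one
round goes back to \citet{adh} and was simplified by \citet{afek}.

The equality test is an information-theoretic relative of techniques against
man-in-the-middle attacks. \citet{ddn} encode an identity in the scheduling of
messages, and \citet{pass} and \citet{passrosen} encode it in the lengths of
challenges. The fact that a random function extracts randomness from every
source in a small family is standard \citep{tv,krvz}. Our explicit protocol
combines the inner product extractor of \citet{cg} with a conditioning
argument like that of \citet{krvz} for small-space sources. The impossibility
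result for two arcs is a quantitative form of the two-party obstruction of
\citet{adh} and \citet{ym}. It is a classical counterpart of Kitaev's product
bound for coin flipping \citep[see][]{abdr}.

Linear resilience has long been known in the full-information model
\citep{alonnaor,bn}. There every message is broadcast, so honest players
cannot be given conflicting information.

\paragraph{Organization.}
Section~\ref{sec:model} presents the model. Section~\ref{sec:guard} gives the
equality test, and Section~\ref{sec:extract} constructs the output function.
Section~\ref{sec:main} proves the threshold and the characterization.
Section~\ref{sec:explicit} contains the explicit protocol, and
Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:model}

Let $N=\{1,\ldots,n\}$, with $n\geq3$, be the set of processors. We identify
$N$ with $\Z_n$ when computing outputs. The processors lie on a directed
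cycle. Each link delivers finite binary strings reliably, in the order sent,
after arbitrary finite delays. There is no other means of communication.

A processor knows $n$ and its own identifier. It has a private random string,
unlimited computing power, and no clock. It acts first when it wakes up and
then whenever it receives a message. Each time, it sends finitely many
messages and may halt, either with an output in $N$ or by \emph{aborting}. A
protocol must work for every cyclic order of the identifiers unless we say
that \emph{the order is known}, in which case it is
$1\to2\to\cdots\to n\to1$.

The \emph{outcome} is $j$ if all processors halt with output $j$, and is a
failure otherwise. A protocol is \emph{fair} if each $j\in N$ is the outcome
with probability $1/n$. In a \emph{deviation} by a coalition $C\subseteq N$,
the members of $C$ use arbitrary strategies, which may depend on the order,
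while the \emph{honest} processors $H=N\setminus C$ follow the protocol.

\begin{definition}
A fair protocol is \emph{$\eps$-unbiased against $C$} if, under every
deviation by $C$, each $j\in N$ is the outcome with probability at most
$1/n+\eps$.
\end{definition}

Suppose that utilities lie in $[0,1]$ and that a failure is worth $0$. Under
an $\eps$-unbiased protocol, no member of $C$ gains more than $n\eps$ from any
deviation. Conversely, if the bound fails at $j$, then all members gain more
than $\eps$ when they value only the election of $j$. Arbitrarily small bias
is thus equivalent to resilience with arbitrarily small error
\citep[Lemma~2.4]{ym}. By averaging, it suffices to bound the bias of
deterministic deviations.

An \emph{arc} is a nonempty set of consecutive processors. Fix all strategies
and random strings. An arc other than $N$ has one incoming and one outgoing
link. Its \emph{response} to a finite sequence of incoming messages is the
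finite sequence that it emits once its members have woken up and processed
this input. Extending the input extends the response. Consequently, the
messages on each link and the outcome do not depend on the delays
\citep{kahn}.

The \emph{blocks} of a coalition $C\neq N$ are the maximal arcs contained in
$C$. In our protocols an honest processor halts after a bounded number of
actions, so we may analyze deviations under the following schedule. Members of
$C$ act whenever they can. When none can, the honest processor with the
smallest identifier among those able to act does so. Thus blocks respond at
once, and their responses determine the order of the honest actions.

Throughout, $\lambda\geq\log_2 n$ is an integer parameter.

\section{Detecting disagreement}\label{sec:guard}

Each of our protocols begins with a procedure for distributing random labels.

\begin{definition}\label{def:exchange}
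An \emph{exchange} with $T$ rounds is a procedure of the following form.
\begin{enumerate}[label=(\roman*)]
\item Processor $i$ draws a \emph{label} $(e_i,x_i)$ uniformly from
      $\Z_n\times\{0,1\}^{\ell_i}$.
\item Unless it aborts, each processor sends one \emph{payload} in each round.
      Processor $1$ performs round $1$ on waking up and round $t\geq2$ on
      receiving its $(t-1)$th message. Every other processor performs round
      $t$ on receiving its $t$th message. This message \emph{triggers} the
      round.
\item The length of the $t$th payload on each link is prescribed, is known to
      the receiver, and may be zero.
\item A processor $i$ that completes round $T$ holds a \emph{view}
      $V_i\in\{0,1\}^M$. The view assigns a label to every processor, and it
      assigns the true label to $i$.
\item If all processors are honest, nobody aborts and all views are equal.
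\end{enumerate}
\end{definition}

Given an exchange and a function $f:\prod_i\{0,1\}^{\ell_i}\to\Z_n$, the
\emph{guarded protocol} has $R=T+4M+1$ rounds, triggered as above. The first
$T$ rounds carry the payloads of the exchange, and later payloads are empty.
Let $\widehat V_i\in\{0,1\}^{2M}$ be $V_i$ followed by its bitwise complement.
For $1\leq s\leq2M$, round $T+2s$ is \emph{long for $i$} if the $s$th bit of
$\widehat V_i$ is $1$. All other rounds, including a notional round $0$, are
\emph{short for $i$}.

A message is \emph{well formed} if it consists of a payload of the prescribed
length and a table with one entry for each processor, each entry having
$\lambda$ or $(n+1)\lambda$ bits. It is \emph{narrow} if it is well formed and
all entries have $\lambda$ bits. The \emph{size} of a narrow message is the
length of its payload plus $n\lambda$. Processor $1$ starts with a table whose
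entries are all $0^\lambda$. In round $t$, processor $i$ acts as follows.
\begin{enumerate}[label=(G\arabic*),leftmargin=3.5em]
\item It aborts if the triggering message is not well formed, or if that
      message is not narrow although rounds $t-1$ and $t$ are both short for
      $i$.
\item It aborts if $t\geq2$ and entry $i$ is not the string that it wrote
      there in round $t-1$.
\item It overwrites entry $i$ with a fresh uniform string, its \emph{nonce},
      and sends the table with its payload. The nonce has $(n+1)\lambda$ bits
      if round $t$ is long for $i$, and $\lambda$ bits otherwise.
\end{enumerate}
After round $R$ it halts with output
\begin{equation}\label{eq:output}
 f(x_1,\ldots,x_n)+e_1+\cdots+e_n \pmod n,
\end{equation}
computed from the labels in its view.

If all processors are honest, they agree on which rounds are long. The table
that triggers round $t$ contains only entries from rounds $t-1$ and $t$, so
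all checks pass. The sum of the $e_i$ is uniform and independent of the $x_i$.
Hence the guarded protocol is fair for every $f$.

An execution is \emph{synchronized} if, for all distinct honest $i$ and $j$,
processor $j$ sends a message between any two consecutive messages sent by
$i$. In that case the numbers of messages sent by two honest processors never
differ by more than one.

\begin{lemma}\label{lem:guard}
Consider any deviation from a guarded protocol. With probability at least
$1-2n^2R\,2^{-\lambda}$, the execution is synchronized and all honest
processors that complete round $R$ have the same view.
\end{lemma}

\begin{proof}
\emph{Step 1: a nonce must pass through every honest processor.}
Fix distinct honest $i,j$ and a round $t<R$. Suppose that $i$ is about to draw
its nonce $\nu$ of round $t$. Condition on the execution so far and on the
random strings of all processors other than $i$. The length of $\nu$ is then
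fixed, and $\nu$ is uniform.

Let $J$ consist of the processors strictly between $j$ and $i$ on the directed
path from $j$ to $i$. If $J$ is empty, its response is understood to be its
input. For a finite sequence of messages $\mu$, consider the response of $J$
to the messages that $j$ has already sent, followed by $\mu$. Let
$\gamma(\mu)$ be entry $i$ of the message in this response that would trigger
round $t+1$ of $i$, provided that this message exists and is well formed. The
partial function $\gamma$ is fixed by the conditioning.

If $i$ goes on to send its message of round $t+1$, and $\mu$ is what $j$ sends
in the meantime, then (G2) gives $\nu=\gamma(\mu)$. Consider two events:
\begin{enumerate}[label=(\alph*)]
\item $\nu=\gamma(\mu)$ for the empty sequence $\mu$;
\item round $t$ is long for $i$, and $\nu=\gamma(\mu)$ for some $\mu$
      consisting of one narrow message with empty payload.
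\end{enumerate}
Event (a) has probability at most $2^{-\lambda}$. Event (b) has probability at
most $2^{n\lambda}/2^{(n+1)\lambda}=2^{-\lambda}$. With the stated
probability, neither occurs for any $i,j,t$. Assume this from now on. The
absence of (a) shows that the execution is synchronized.

\emph{Step 2: the views agree.}
Suppose that honest $i$ and $j$ complete round $R$ with $V_i\neq V_j$. Some
position holds $1$ in $\widehat V_i$ and $0$ in $\widehat V_j$. The
corresponding round $t$ satisfies $T+2\leq t<R$ and is long for $i$, while
rounds $t-1$, $t$ and $t+1$ are short for $j$.

Between rounds $t$ and $t+1$ of $i$, processor $j$ sends at least one message.
It cannot send two, since $i$ would have to send one between them. The counts
of $i$ and $j$ differ by at most one both before and after round $t+1$ of $i$,
so this message belongs to round $t$ or $t+1$ of $j$. It is narrow by (G1) and
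(G3), and its payload is empty. Thus (b) occurs, a contradiction.
\end{proof}

\section{From agreement to an unbiased outcome}\label{sec:extract}

Agreement is not enough, because the coalition may choose its labels after
learning those of the honest processors. We now isolate conditions under which
this choice is made with too little information.

Fix an exchange and a round $t_0<T$. The \emph{record} of an honest processor
consists of the first $t_0$ payloads that it receives. The \emph{cut} is the
first moment at which every honest processor has sent $t_0+1$ messages. An
execution of the guarded protocol is \emph{regular} if it reaches the cut and
is synchronized until then. At the cut of a regular execution, each honest
processor has received its whole record and has sent exactly $t_0+1$ messages,
all narrow.

Let $b$ be the largest total size, over all links, of narrow messages for
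rounds $1,\ldots,t_0+1$. On each link there are fewer than $2^{b+1}$ sequences
of at most $t_0+1$ narrow messages. Write
$X_H=\prod_{h\in H}\{0,1\}^{\ell_h}$.

\begin{definition}\label{def:sound}
The exchange is \emph{sound} against a nonempty coalition $C\neq N$ if the
following conditions hold.
\begin{enumerate}[label=(S\arabic*),leftmargin=3.5em]
\item There is a function of the honest records, not depending on the
      deviation, that returns the labels assigned to $C$ by the common view
      whenever all honest processors obtain the same view.
\item Fix a deterministic deviation, the honest values $e_h$, and the honest
      nonces of rounds $1,\ldots,t_0+1$, and let $x_H$ range over $X_H$. For
      each block $B$, at most $2^{-\lambda}|X_H|$ sequences occur as an initial
      segment of the messages sent to $B$ up to the cut of a regular execution.
\end{enumerate}
\end{definition}

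\begin{proposition}\label{prop:extract}
Given an exchange and $t_0$, there is a function $f$ such that the guarded
protocol is $\eps$-unbiased against every coalition against which the exchange
is sound, where
\begin{equation}\label{eq:error}
 \eps=2n^2R\,2^{-\lambda}+\sqrt{8nb\,2^{-\lambda}}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=\sqrt{8nb\,2^{-\lambda}}$. Let $C$ be such a coalition, and let
$m=\lfloor2^{-\lambda}|X_H|\rfloor$. Honest behavior produces a regular
execution, so (S2) gives $m\geq1$.

\emph{Step 1: a small family of descriptions.}
A \emph{script} for $C$ specifies the cyclic order, the honest values $e_h$,
and the honest nonces of rounds $1,\ldots,t_0+1$. For each block it also gives
a list of $m$ pairs, possibly repeated, each consisting of an input and a
response. Both are sequences of at most $t_0+1$ narrow messages. The nonces
take at most $b$ bits, and $\log_2n\leq b$. The number of scripts is therefore
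at most
\[
 n!\;n^n\,2^{b}\,2^{(2b+2)nm}\leq2^{8nbm}\leq\exp(\delta^2|X_H|).
\]

Given a script and $x_H\in X_H$, simulate the honest processors up to the cut,
reading the responses of the blocks from the lists. Apply the function in (S1)
to the resulting records. This yields strings $\psi(x_H)$ for the members of
$C$, and a total $c(x_H)\in\Z_n$ of all $n$ values $e_i$. If the script does
not determine such a run and such labels, set $\psi(x_H)$ and $c(x_H)$ to
zero. The maps $\psi$ and $c$ do not depend on $f$.

\emph{Step 2: every deviation has a script.}
Fix the data in (S2). For each block, list the inputs counted there together
with their responses. From each response keep only the longest initial segment
that consists of at most $t_0+1$ narrow messages.

In a regular execution, a discarded message that is processed before the cut
can only make its recipient abort. Indeed, either it fails (G1), or it
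triggers a round later than $t_0+1$, whose message is not sent before the cut.
Discarding it therefore changes neither the records nor the messages sent by
honest processors up to the cut. Hence the script reproduces the records of
every regular execution. If such an execution ends with a common view, then by
(S1) and \eqref{eq:output} the honest output is
\begin{equation}\label{eq:script}
 f(x_H,\psi(x_H))+c(x_H).
\end{equation}

\emph{Step 3: the choice of $f$.}
Choose all values of $f$ independently and uniformly in $\Z_n$. For a fixed
script, the arguments $(x_H,\psi(x_H))$ are distinct as $x_H$ varies, so the
values \eqref{eq:script} are independent and uniform. By Hoeffding's
inequality, the probability that more than a fraction $1/n+\delta$ of them
equal a given $j$ is at most $\exp(-2\delta^2|X_H|)$. Since
$\delta^2|X_H|\geq8nb$, summing over scripts, outputs and coalitions gives at
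most $n2^ne^{-8nb}<1$. Fix an $f$ for which none of these events occurs.

If the outcome is $j$, every honest processor completes round $R$. Outside the
exceptional event of Lemma~\ref{lem:guard}, the execution is then regular and
has a common view, so \eqref{eq:script} equals $j$. Conditional on the data
fixed in Step~2, $x_H$ is uniform, and this equality has probability at most
$1/n+\delta$. Adding the probability of the exceptional event gives
\eqref{eq:error}.
\end{proof}

\section{Resilience and the shape of coalitions}\label{sec:main}

\subsection{Coalitions of fewer than half of the processors}

For $1\leq k<n/2$, the \emph{shift exchange} is defined as follows. All strings
$x_i$ have the same length $\ell$. The \emph{card} of $i$ is $(i,e_i,x_i)$,
written with $\ell+2\lceil\log_2n\rceil$ bits. Each processor sends $n-1$
cards: first its own, and then those that it has received, in order of
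arrival. It sends them in rounds $1,\ldots,k$ and $k+2,\ldots,n$. Round $k+1$
and the last round $T=n+1$ have empty payloads. A processor performing round
$t$ has received at least $t-1$ messages, so the required card is always
available.

In round $T$, each processor arranges in a cycle its own card followed by the
$n-1$ cards received. It aborts unless these are valid cards with distinct
identifiers. Its view is this cyclic sequence, written starting from
identifier $1$. We take $t_0=k$, so that
\begin{equation}\label{eq:b}
 b\leq k\ell+2k\lambda+(k+1)n\lambda.
\end{equation}

\begin{theorem}\label{thm:half}
For every $n\geq3$ and $\eps\in(0,1)$, there is a fair protocol that is
$\eps$-unbiased against every coalition of fewer than $n/2$ processors. It
does not require the order to be known, and it communicates
$O(n^6\log^2(n/\eps))$ bits.
\end{theorem}

\begin{proof}
Use the shift exchange with $k=\lceil n/2\rceil-1$ and $\ell=2n^2\lambda$. We
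check that it is sound against every $C$ with $1\leq|C|\leq k$.

Suppose that all honest processors have the same view. In this cyclic
sequence, the $k$ cards following the card of an honest processor are its
record. At most $k$ cards bear identifiers in $C$, so each of them is among
the $k$ cards following some honest card. The labels of $C$ can thus be found
by looking up their identifiers in the records. This proves (S1).

Since $2k\leq n-1$, inequality \eqref{eq:b} gives
\[
 b+1+\lambda\leq k\ell+\tfrac12(n+1)(n+2)\lambda\leq(k+1)\ell\leq|H|\,\ell.
\]
Up to the cut of a regular execution, fewer than
$2^{b+1}\leq2^{-\lambda}|X_H|$ sequences can be sent to a block. This proves
(S2).

Apply Proposition~\ref{prop:extract}. The numbers $M$, $R$ and $b$ are
$O(n^3\lambda)$, so some $\lambda=O(\log(n/\eps))$ makes the bias at most
$\eps$. The protocol sends $nR$ messages of $O(n^2\lambda)$ bits each.
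\end{proof}

\subsection{Two complementary arcs}

The next result supplies the matching impossibility. It assumes no bound on
the length of the protocol.

\begin{proposition}\label{prop:arcs}
Let $N$ be partitioned into arcs $P$ and $Q$, and let $j\in N$. Under any fair
protocol, even if the order is known, one of the two arcs has a deviation that
yields the outcome $j$ with probability at least $1/\sqrt n$.
\end{proposition}

\begin{proof}
Regard each arc as one party, whose random string is the tuple of the strings
of its members. A party \emph{decides $o$} on an input if all its members have
halted with output $o$ once this input has been processed.

\emph{Step 1: the parties can be made to take turns.}
We build a tree whose nodes $\tau$ are finite sequences of messages between
the parties. Let $\tau_P$ and $\tau_Q$ be the messages in $\tau$ sent by $P$
and by $Q$. Each node carries sets $\Omega_P(\tau)$ and $\Omega_Q(\tau)$ of
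random strings, of positive probabilities $\alpha(\tau)$ and $\beta(\tau)$.
For every string in $\Omega_P(\tau)$, the response of $P$ to $\tau_Q$ begins
with $\tau_P$. Call the string \emph{silent} if the response equals $\tau_P$.
The same applies to $Q$. The root is the empty sequence and carries all
strings.

If the silent strings of $P$ have probability zero, then $P$ moves at $\tau$.
The children are obtained by splitting $\Omega_P(\tau)$ according to the next
message in the response and discarding null parts. Otherwise, if the silent
strings of $Q$ have probability zero, then $Q$ moves in the same way. In the
remaining case $\tau$ is a leaf. The messages of $\tau$ are really sent
whenever the random strings lie in $\Omega_P(\tau)\times\Omega_Q(\tau)$. A
fair protocol halts almost surely, so almost every pair of strings leads to a
leaf.

\emph{Step 2: at a leaf both parties have decided.}
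If both strings are silent at a leaf $\tau$, the execution ends with $\tau$,
and almost surely the parties decide the same output. The two strings are
independent, so this output is a constant $o(\tau)$ outside a null set. A party
that has decided sends nothing more. Pairing a string in $\Omega_P(\tau)$ with
the silent strings of $Q$ therefore shows that $P$ decides $o(\tau)$ on
$\tau_Q$ for almost every string in $\Omega_P(\tau)$. The same holds with the
parties exchanged.

\emph{Step 3: the deviations.}
Let $\mathcal L$ be the set of leaves with $o(\tau)=j$. By fairness,
$\pi(\tau)=n\alpha(\tau)\beta(\tau)$ is a probability distribution on
$\mathcal L$. Write $\pi=\pi_P\pi_Q$, where $\pi_P(\tau)$ is the product of the
conditional probabilities, under $\pi$, of the moves of $P$ on the path to
$\tau$.

Let $P$ choose its moves with these conditional probabilities, wait for the
next message at the nodes of $Q$, and output $j$ on reaching $\mathcal L$. It
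aborts if $\mathcal L$ becomes unreachable. The first member of $P$ can run
this strategy while the others relay its messages and its final instruction.
The outcome is $j$ with probability $p=\sum_{\mathcal L}\pi_P\beta$. The
corresponding deviation of $Q$ succeeds with probability
$q=\sum_{\mathcal L}\alpha\pi_Q$. By the Cauchy--Schwarz inequality,
\[
 pq\geq\Bigl(\sum_{\mathcal L}\sqrt{\pi\alpha\beta}\Bigr)^2
   =\Bigl(\sum_{\mathcal L}\pi/\sqrt n\Bigr)^2=\frac1n.\qedhere
\]
\end{proof}

The ring splits into two arcs of at most $\lceil n/2\rceil$ processors each.
Together with Theorem~\ref{thm:half}, this determines the threshold.

\begin{corollary}\label{cor:threshold}
There are fair protocols with arbitrarily small bias against all coalitions of
at most $k$ processors if and only if $k<n/2$.
\end{corollary}

\subsection{Which coalitions can be resisted together?}

Proposition~\ref{prop:arcs} turns out to be the only obstruction. When few
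processors are honest, labels of equal length no longer give (S2). We instead
send the labels one at a time, each longer than all later ones combined.

\begin{theorem}\label{thm:families}
Let the order be known, and let $\fam$ be a family of coalitions closed under
taking subsets. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item for every $\eps>0$, some fair protocol is $\eps$-unbiased against every
      coalition in $\fam$;
\item $N$ cannot be partitioned into two arcs that belong to $\fam$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:arcs} shows that (i) implies (ii). Assume (ii), so that
$N\notin\fam$. For $a\in N$, let $K_a$ be the shortest arc that starts at $a$
and does not belong to $\fam$.

\emph{Step 1: the exchange.}
Let $L=5n^2\lambda$ and $\ell_a=2^{n-a}L$, so that
$\sum_{a>w}\ell_a=\ell_w-L$ for every $w$. Rounds $3a-2$, $3a-1$ and $3a$ are
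reserved for the label of $a$, which is passed from $a$ to the last member of
$K_a$ and stored by every member of $K_a$. A link on this path leaving
processor $i$ carries the label in round $3a-1$ if $i\geq a$, and in round
$3a$ if $i<a$. All other payloads in rounds $1,\ldots,3n+1$ are empty. Put
$t_0=3n$.

In round $3n+2$, a list travels from processor $1$ around the ring, and each
processor appends its label. In round $T=3n+3$, the complete list is passed
around and becomes the view of each processor. A processor aborts unless the
list consists of valid labels and agrees with its own label and with all
labels that it has stored.

Fix a nonempty $C\in\fam$. For each $a\in C$ we have $K_a\not\subseteq C$, so
a specified position of some honest record holds a label for $a$. A common
view must agree with that label. This proves (S1).

\emph{Step 2: every block misses a label.}
Let $B$ be a block, and let $w$ be the honest processor that follows it. Since
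$B\in\fam$, condition (ii) implies that the arc $N\setminus B$ is not in
$\fam$. This arc starts at $w$, so $K_w\cap B=\varnothing$. From round $3w-2$
to round $3n+1$, the link entering $B$ therefore has room only for labels of
processors $a>w$. Its narrow messages in these rounds have total size at most
\begin{equation}\label{eq:late}
 \sum_{a>w}\ell_a+n\lambda+(3n+1)n\lambda\leq\ell_w-L+4n^2\lambda
 =\ell_w-n^2\lambda.
\end{equation}

\emph{Step 3: counting the inputs of the block.}
Fix the data in (S2). In a regular execution, consider the moment at which $w$
sends its message of round $3w-2$. Every honest processor has then sent
between $3w-3$ and $3w-1$ messages. An honest processor $h$ does not use $x_h$
before its round $3h-1$, so no $x_h$ with $h\geq w$ has been used. Hence the
first $3w-3$ messages sent to $B$ are determined by the strings $x_h$ with
$h\in H$ and $h<w$.

For each value of these strings, \eqref{eq:late} leaves at most
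$3n+2^{\ell_w-n^2\lambda+1}\leq2^{\ell_w-\lambda}$ possible initial segments.
Since $w\in H$, the total is at most $2^{-\lambda}|X_H|$. This proves (S2).

For fixed $n$, the numbers $R$ and $b$ are $O(\lambda)$. The bias in
Proposition~\ref{prop:extract} thus tends to zero as $\lambda$ grows.
\end{proof}

\begin{corollary}\label{cor:consecutive}
If the order is known, then for every $\eps>0$ a single fair protocol is
$\eps$-unbiased against all coalitions that do not contain $\lceil n/2\rceil$
consecutive processors.
\end{corollary}

For example, two honest processors at distance $\lfloor n/2\rfloor$ suffice,
even if the protocol does not know which two they are.

\section{An explicit protocol}\label{sec:explicit}

The function in Proposition~\ref{prop:extract} need not have a short
description. Linear resilience is also attainable with a simple formula.

\begin{theorem}\label{thm:explicit}
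Let $n\geq10$, let the order be known, and let $\eps\in(0,1)$. There is an
explicit fair protocol, running in expected time polynomial in $n$ and
$\log(1/\eps)$, that is $\eps$-unbiased against every coalition of at most
$n/10$ processors.
\end{theorem}

\begin{proof}
Use the shift exchange with $k=\lfloor n/10\rfloor$ and $\ell=8n\lambda$. Let
each processor also abort unless the identifiers reach it in the order
prescribed by the ring. A common view then assigns to each member of a
coalition $C$, with $|C|\leq k$, the label recorded by the next honest
processor.

Let $\F$ be the field with $2^\lambda$ elements, and read each $x_i$ as a
vector in $\F^{8n}$. Put $I_1=\{1,\ldots,4k\}$ and $I_2=\{5k+1,\ldots,9k\}$.
Define $f(x)$ by computing the inner product
$\langle x_{I_1},x_{I_2}\rangle\in\F$, reading it as a $\lambda$-bit integer,
and reducing modulo $n$.

Fix a deterministic deviation, the honest values $e_h$, the honest nonces of
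rounds $1,\ldots,k+1$, and the honest strings outside $I_1\cup I_2$. Let $y$
and $z$ be the tuples of honest strings in $I_1$ and in $I_2$. They are
independent and uniform on sets $Y$ and $Z$ with $|Y||Z|\geq2^{7k\ell}$.

\emph{Step 1: reduction to two parties.}
Choose honest processors $u\in\{4k,\ldots,5k\}$ and $v\in\{9k,\ldots,10k\}$.
The links leaving $u$ and $v$ divide the ring into an arc containing $I_1$ and
an arc containing $I_2$. Stop every honest processor after round $k+1$. This
preserves the records of every regular execution.

Simulate the stopped system by letting the two arcs alternate. In its turn an
arc sends its next message if it has one, and passes otherwise. The simulation
ends after two consecutive passes, so it has at most $4k+6$ turns. Each arc
then determines a label for each of its members: the true label of an honest
member, and the label recorded by the next honest processor for a member of
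$C$, with zero in place of a missing or invalid label. This is possible
because both arcs end with an honest processor. Finally, each arc announces
the sum of its values $e_i$.

This is a deterministic two-party protocol with inputs $y$ and $z$. By
\eqref{eq:b}, it communicates at most
\[
 2b+4k+6+2\lambda\leq c:=2k\ell+7kn\lambda
\]
bits. Its transcripts partition $Y\times Z$ into at most $2^c$ rectangles. On
each rectangle the sum of all $e_i$ is constant. Moreover, the vector assigned
to $I_1$ is an injective function of $y$, and the vector assigned to $I_2$ is
an injective function of $z$.

\emph{Step 2: the inner product on a rectangle.}
For a nontrivial additive character $\chi$ of $\F$ and sets
$U,W\subseteq\F^{32kn}$, orthogonality and the Cauchy--Schwarz inequality give
\[
 \Bigl|\sum_{\xi\in U}\sum_{\eta\in W}\chi(\langle\xi,\eta\rangle)\Bigr|
 \leq\sqrt{|U||W|\,2^{4k\ell}}.
\]
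By Fourier inversion, on a rectangle with $s$ elements the inner product takes
each value at most $s2^{-\lambda}+\sqrt{s\,2^{4k\ell}}$ times. At most
$\lceil2^\lambda/n\rceil$ values lead to a given output $j$. The sum of
$\sqrt s$ over all rectangles is at most $\sqrt{2^c|Y||Z|}$. The fraction of
pairs $(y,z)$ whose labels give the output $j$ is therefore at most
\[
 \frac1n+2^{-\lambda}+2^{\lambda+(c-3k\ell)/2}
 =\frac1n+2^{-\lambda}+2^{\lambda-kn\lambda/2}
 \leq\frac1n+2^{1-\lambda}.
\]

By Lemma~\ref{lem:guard}, the bias is at most $(2n^2R+2)2^{-\lambda}$. Since
$R=O(n^2\lambda)$, some $\lambda=O(\log(n/\eps))$ suffices. Drawing $e_i$ takes
expected polynomial time, and all other operations take polynomial time.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

By Corollary~\ref{cor:threshold}, the asynchronous unidirectional ring
tolerates the same coalition sizes as the complete network, up to an
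arbitrarily small bias. The coalition can cut the honest processors off from
one another, but the honest processors in turn ration the communication within
the coalition.

Two questions about cost remain. We do not know whether the optimal threshold
can be reached with an efficiently computable output function. The protocol of
Theorem~\ref{thm:families} uses labels of exponential length, and we do not
know whether Corollary~\ref{cor:consecutive} holds with polynomial
communication.

Like \citet{ym}, we have assumed that the set of identifiers is known in
advance. We have also used the fact that each processor has a single incoming
link, so that delays carry no information. In other networks the order of
arrival may serve as a channel for the coalition, and Lemma~\ref{lem:guard}
does not apply to them as it stands.

\end{document}
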